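\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\LA}{\ensuremath{\mathit{LA}}}
\newcommand{\LAE}{\ensuremath{\mathit{LA}^{\exists}}}
\newcommand{\false}{\mathit{false}}
\newcommand{\LCls}{\mathit{LCls}}
\newcommand{\Defs}{\mathit{Defs}}
\newcommand{\Out}{\mathit{TransfCls}}
\newcommand{\Fib}{\mathit{Fib}}
\newcommand{\rf}{\mathit{rf}}
\newcommand{\newp}{\mathit{newp}}
\newcommand{\rprog}{r_{\mathit{prog}}}
\newcommand{\vars}{\mathit{vars}}

\title{Proving the Correctness and the Power of Linearization\\
by Composing Consequence Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main result of De~Angelis,
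Fioravanti, Pettorossi, and Proietti on the linearization of constrained Horn
clauses. The result says that linearization terminates, preserves
satisfiability and unsatisfiability, and strictly enlarges the class of problems
that can be solved in linear arithmetic. Our proof rests on one identity: the
definitions introduced by linearization turn one inference step of the input
into one inference step of the output. This identity gives equisatisfiability
without the theory of unfold/fold transformations. It also gives the
preservation of solutions, and an explicit solution of the linearized Fibonacci
clauses in place of a solver run. A midpoint argument shows that the original
Fibonacci clauses have no solution, convex or not. Finally, we show that
preservation requires solutions with existential quantifiers, unless the
definitions have no local variables, and we prove it in both cases.

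\medskip\noindent
\emph{Keywords:} Program verification, Horn clauses, Linear arithmetic,
Program transformation, Immediate consequence operator.
\end{abstract}

\section{Introduction}

Many verification problems for imperative programs can be reduced to the
satisfiability of a set of \emph{constrained Horn clauses}. Solvers usually
establish satisfiability by finding a \emph{solution}, that is, a model
definable in linear arithmetic (\LA). A solution describes each predicate
separately. Thus it may fail to exist when a clause is \emph{nonlinear}, that is,
when its body relates several atoms.

To address this difficulty, De~Angelis, Fioravanti, Pettorossi, and
Proietti~\cite{DFPP15} introduced a transformation, called \emph{linearization}
(LIN), which replaces conjunctions of atoms by new predicates. Their main result
is that LIN is correct and makes \LA-solving strictly stronger. It has four parts.
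\begin{enumerate}
\item[(A)] The clauses for the Fibonacci program are satisfiable but have no
solution \cite[Theorem~2]{DFPP15}.
\item[(B)] On any set of linear clauses and nonlinear goals, LIN terminates and
returns an equisatisfiable set of linear clauses \cite[Theorem~4]{DFPP15}.
\item[(C)] If the input has a solution, so has the output
\cite[Theorem~5]{DFPP15}.
\item[(D)] The linearized Fibonacci clauses have a solution
\cite[Section~4.2 and Table~1]{DFPP15}.
\end{enumerate}
The original proof uses a different tool for each part. Part~(A) is proved by
classifying half-planes, and is written out for convex solutions only.
Part~(B) invokes the correctness theorem of Etalle and Gabbrielli~\cite{EtG96}
for unfold/fold transformations. Part~(C) is a separate calculation, and
Part~(D) is the outcome of running solvers.

In this paper we prove all four parts from the definitions. First, we obtain~(A),
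for arbitrary solutions, by taking the midpoint of two integer points, an idea
due to Lubin, Zadik, and Vielma~\cite{LZV17}. Then, we observe that
\[
T_Q\circ D \;=\; D\circ T_P ,
\]
where $T_P$, $T_Q$, and $D$ are the immediate consequence operators of the old
definite clauses, of the new ones, and of the definitions made by LIN.
Iterating this identity from the empty set gives~(B). Applying it to one solution
gives~(C). Applying it to a family of interpretations gives~(D).

One point of the original statement needs care. If solutions must be
quantifier-free, and LIN projects variables away, then (C) is false
(Example~\ref{ex:even}). We prove (C) for every run of LIN when solutions may
contain existential quantifiers, as they may in the later work of the same
authors~\cite{DFPP18}. We also prove it for quantifier-free solutions when the run
projects nothing away, and every input has such a run.

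Section~\ref{sec:chc} fixes the notation and recalls the Fibonacci clauses.
Section~\ref{sec:limit} deals with~(A), Section~\ref{sec:lin} with (B) and~(C), and
Section~\ref{sec:fib} with~(D). Section~\ref{sec:concl} compares our argument with
earlier ones. The proofs for Sections~\ref{sec:lin} and~\ref{sec:fib} are given in full
in the Appendix.

\section{Constrained Horn Clauses for Partial Correctness}\label{sec:chc}

\subsection{Defining Models and Solutions}

A \emph{constraint} is built by $\wedge$ and $\vee$ from linear equalities and
inequalities over $\mathbb Z$. Up to equivalence, constraints are closed under
negation, so we also use $\rightarrow$. An \emph{atom} has the form
$p(t_1,\dots,t_m)$, where the $t_i$ are linear terms, and it is \emph{ground} if they
are integers. A \emph{clause} has the form $H\leftarrow c,A_1,\dots,A_k$, with a
constraint $c$ and atoms $A_i$. It is \emph{definite} if $H$ is an atom, a
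\emph{goal} if $H$ is $\false$, and \emph{linear} if $k\le1$. All sets of clauses are
finite.

An \emph{interpretation} is a set $I$ of ground atoms (so $\false\notin I$). The
\emph{immediate consequence operator}~\cite{vEK76} of a set $S$ of clauses is
\[
T_S(I)=\{H\sigma \mid (H\leftarrow c,A_1,\dots,A_k)\in S,\ \ c\sigma\text{ holds},\ \
A_1\sigma,\dots,A_k\sigma\in I\},
\]
where $\sigma$ ranges over the assignments of integers to variables. We call $I$ a
\emph{model} of $S$ if $T_S(I)\subseteq I$, and $S$ \emph{satisfiable} if it has a
model.

The operator $T_S$ is monotone and, since bodies are finite, it commutes with
unions of increasing chains. Hence a set $P$ of definite clauses has the least
model $\bigcup_n T_P^n(\emptyset)$, and for every set $G$ of goals,
\begin{equation}\label{eq:sat}
P\cup G\text{ is satisfiable}\quad\text{iff}\quad
T_G(T_P^n(\emptyset))=\emptyset\ \text{ for all } n\ge0 .
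\end{equation}
If $S$ is linear, then each element of $T_S(I)$ depends on at most one element
of~$I$. In that case $T_S$ commutes with the union of \emph{any} nonempty family of
interpretations.

\begin{definition}[Solutions]
An \emph{\LA-solution} of $S$ is a model of $S$ in which each predicate is defined
by a constraint $c(X)$ on its tuple $X$ of arguments. An \emph{\LAE-solution} is a
model in which each predicate is defined by a formula $\exists Y.\,c(X,Y)$, where
$c$ is a constraint and $Y$ is a possibly empty tuple. We say that $S$ is
\emph{\LA-solvable} (\emph{\LAE-solvable}) if it has such a solution.
\end{definition}

The first notion is that of~\cite{DFPP15}. The second is that of~\cite{DFPP18},
for linear integer constraints.

\subsection{Encoding the Fibonacci Specification}

In~\cite{DFPP15} a program with input/output relation $\rprog$ is specified by
clauses for a functional relation~$f$ that is total on the precondition. Each
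clause $f(X,Y)\leftarrow B$ yields the goal
$\false\leftarrow Y>Z,\ \rprog(X,Z),\ \widetilde B$ and the same goal with $Y<Z$,
where $\widetilde B$ is $B$ with $\rprog$ in place of~$f$. A preprocessing step, the
removal of the interpreter, supplies linear clauses for $\rprog$. We start from the
clauses obtained in this way.

\begin{example}[Fibonacci Numbers]\label{ex:fib}
The program
\begin{center}
\verb|while (n>0) { t=u; u=u+v; v=t; n=n-1 }|
\end{center}
is started with $\mathtt n\ge0$, $\mathtt u=1$, $\mathtt v=\mathtt t=0$, and returns
$\mathtt u$. It yields the following set $\Fib$ of clauses. We keep the labels
of~\cite{DFPP15}, write $\rf$ for \verb|r_fibonacci|, and inline the equalities.
\[
\begin{array}{ll}
\text{E1.} & \rf(N,F)\leftarrow N\ge0,\ r(N,1,0,0,N',F,V',T')\\
\text{E2.} & r(N,U,V,T,N,U,V,T)\leftarrow N\le0\\
\text{E3.} & r(N,U,V,T,N',U',V',T')\leftarrow N\ge1,\ r(N-1,U+V,U,U,N',U',V',T')\\
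\text{G1.} & \false\leftarrow F>1,\ \rf(0,F)\\
\text{G3.} & \false\leftarrow F>1,\ \rf(1,F)\\
\text{G5.} & \false\leftarrow N\ge0,\ F_3>F_1+F_2,\ \rf(N,F_1),\ \rf(N+1,F_2),\ \rf(N+2,F_3)
\end{array}
\]
The remaining goals G2, G4, G6 are G1, G3, G5 with $<$ in place of $>$.

Let $f_{-1}=0$, $f_0=1$, and $f_{i+1}=f_i+f_{i-1}$. Each use of E3 decreases $N$ by
one and takes $(U,V)=(f_i,f_{i-1})$ to $(f_{i+1},f_i)$. Thus, in the least model of
E1--E3, $\rf(n,y)$ holds iff $n\ge0$ and $y=f_n$.
\end{example}

\begin{remark}
We do not use \cite[Theorem~1]{DFPP15}, which infers the validity of a
specification from the satisfiability of its clauses. That inference needs an
extra hypothesis: a program that diverges for $\mathtt n\le1$, and otherwise
returns~$0$, satisfies G1--G6. It suffices to assume that $\rprog$ is defined wherever
$f$ is, as in Example~\ref{ex:fib}. Indeed, then $f\subseteq\rprog$, by induction on
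the derivation of $f(x,y)$: the body $\widetilde B$ holds by induction,
$\rprog(x,z)$ holds for some $z$, and the two goals force $z=y$. Validity follows
because $f$ is total on the precondition and the program is deterministic.
\end{remark}

\section{The Limitation of \LA-Solving by a Midpoint Argument}\label{sec:limit}

Every model of $\Fib$ contains the points $(n,f_n)$. We show that a definable model
also contains the midpoint of two of them, and that this midpoint violates G5.

\begin{theorem}[Limitation]\label{thm:limit}
$\Fib$ is satisfiable. It is not \LAE-solvable, and hence not \LA-solvable.
\end{theorem}

\begin{proof}
By Example~\ref{ex:fib}, the least model of E1--E3 satisfies G1--G6.

Suppose that in some model $I$ of $\Fib$ the predicate $\rf$ is defined by
$\exists Y.\,c(N,F,Y)$, with $c$ in disjunctive normal form. For each
$n\in\{0,4,8,\dots\}$ choose an integer point $w_n=(n,f_n,y_n)$ satisfying~$c$.
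There are finitely many disjuncts and finitely many parity patterns. So two points
$w_a,w_b$, with $a<b$, satisfy the same disjunct and agree modulo~$2$ in every
coordinate. Their midpoint is an integer point, and by convexity it satisfies that
disjunct. Hence $\rf(m,z)\in I$, where $m=(a+b)/2$ and $z=(f_a+f_b)/2$.

Since $b\ge a+4$, we have $m\ge2$ and $b\ge m+2$. Therefore
\[
z\;>\;f_{m+2}/2\;\ge\;f_m\;=\;f_{m-2}+f_{m-1}.
\]
Thus the atoms $\rf(m-2,f_{m-2})$, $\rf(m-1,f_{m-1})$, and $\rf(m,z)$ of $I$ violate
G5.
\end{proof}

The proof uses only the goals and the value of $\rf$ in the least model. So it
applies unchanged to the clauses before the removal of the interpreter, which are
those considered in \cite[Theorem~2]{DFPP15}.

\section{The Power of Linearization by a Commutation Argument}\label{sec:lin}

\subsection{LIN: The Transformation}

The input of LIN \cite[Figure~2]{DFPP15} consists of a set $\LCls$ of linear clauses,
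possibly including goals, and a set $G$ of nonlinear goals. We call their
predicates \emph{old}, and we write $P$ for the set of definite clauses in $\LCls$.
LIN maintains a set $\Defs$ of definitions, initially empty. It processes each
clause $C$ of $G\cup\Defs$ once, in two steps.

\medskip\noindent\textsc{Unfolding.}
Let $C$ be $H\leftarrow c,A_1,\dots,A_k$. For every choice of $k$ clauses
$K_i\leftarrow c_i,B_i$ of $P$, renamed apart, such that $K_i$ has the predicate of
$A_i$, form the clause
\begin{equation}\label{eq:unf}
H\leftarrow c,\ (A_1=K_1),\ c_1,\ \dots,\ (A_k=K_k),\ c_k,\ B_1,\dots,B_k .
\end{equation}
Here $A_i=K_i$ equates corresponding arguments, as usual in constraint logic
programming. Rewrite these clauses so that all arguments of body atoms are
variables, and call the resulting set $U(C)$.

\medskip\noindent\textsc{Definition \& Folding.}
For each clause $H'\leftarrow e,B$ of $U(C)$ whose conjunction $B$ of atoms is
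nonempty, let $X$ list $\vars(B)\cap\vars(H',e)$. Add to $\Defs$ a definition
$\newp(X)\leftarrow B$ with a fresh predicate, unless such a definition is already
there up to renaming. Replace the clause by $H'\leftarrow e,\newp(X)$. Clauses without
body atoms stay as they are, as in the output listed in~\cite{DFPP15}. Call the
resulting set $F(C)$.

\medskip\noindent
When every clause has been processed, the output is
\[
\Out=\LCls\cup Q\cup G',\qquad\text{where}\quad
Q=\bigcup_{C\in\Defs}F(C),\qquad G'=\bigcup_{C\in G}F(C).
\]
No old predicate occurs in $Q\cup G'$. Hence $\Out$ is satisfiable, or solvable in
either sense, iff both $\LCls$ and $Q\cup G'$ are.

The rewriting in the first step is not fixed in~\cite{DFPP15}. We allow any change
of constraints and arguments that leaves the consequence operator unchanged, and
the deletion of clauses with an unsatisfiable constraint. This includes applying
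most general unifiers and merging variables that the constraint forces to be
equal. A \emph{run} of LIN is an execution with any such choices.

The \emph{local variables} of a definition $\newp(X)\leftarrow B$ are the variables
of $B$ outside~$X$. Every input has a run without local variables: in each
rewriting, replace every argument $t$ of a body atom by a fresh variable $Z$, and
add $Z=t$ to the constraint.

\subsection{Preserving Satisfiability and Solvability}

Let $D=T_{\Defs}$. This operator takes an interpretation of the old predicates and
interprets each new predicate according to its definition. Unfolding composes a
clause with $T_P$, and folding factors the result through~$D$. Thus we have the
following lemma.

\begin{lemma}[Commutation]\label{lem:comm}
At the end of any run of LIN, for every interpretation $I$ of the old predicates,
\[
T_Q(D(I))=D(T_P(I))\qquad\text{and}\qquad T_{G'}(D(I))=T_G(T_P(I)).
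\]
\end{lemma}

It follows that $n$ steps of $Q$ violate $G'$ exactly when $n+1$ steps of $P$
violate~$G$. Together with a bound on the size of the definitions, this gives~(B).

\begin{theorem}[Termination and Correctness]\label{thm:corr}
Let $\LCls$ be any set of linear clauses and $G$ any set of nonlinear goals. Every
run of LIN terminates, its output $\Out$ consists of linear clauses, and $\Out$ is
satisfiable iff $\LCls\cup G$ is.
\end{theorem}

The lemma also shows that $D$ maps models to models, and this gives~(C).

\begin{theorem}[Monotonicity]\label{thm:mono}
\textup{(i)} If $\LCls\cup G$ is \LAE-solvable, so is the output of every run of LIN.
\textup{(ii)} If $\LCls\cup G$ is \LA-solvable, so is the output of every run without
local variables.
\end{theorem}

The restriction in (ii) does not appear in \cite[Theorem~5]{DFPP15}, but it cannot
be dropped.

\begin{example}[Even Numbers]\label{ex:even}
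The clauses
\[
p(X,Y)\leftarrow q(X,Y),\qquad q(X,Y)\leftarrow X=2Y,\qquad
\false\leftarrow X=2W+1,\ p(X,Y),\ p(X,Z)
\]
have the \LA-solution that defines both $p$ and $q$ by $X=2Y$. If unfolding applies
most general unifiers, LIN introduces $\newp(X)\leftarrow q(X,Y),q(X,Z)$ and derives
\[
\newp(X)\leftarrow X=2Y,\ X=2Z,\qquad\quad \false\leftarrow X=2W+1,\ \newp(X).
\]
Every model interprets $\newp$ as the set of even integers. A constraint in one
variable has a constant truth value for all large values of that variable. Hence the
output is not \LA-solvable.
\end{example}

\section{Solving the Linearized Fibonacci Clauses}\label{sec:fib}

Now let $\LCls$ consist of E1--E3 and G1--G4, and let $G$ consist of G5 and G6.
Since the new clauses are linear, we can build a model of them as a union of sets
$D(I)$. The individual interpretations $I$ need not be closed under $T_P$, provided
that their \emph{family} is. We use the family of all interpretations that do not
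contradict the Fibonacci recurrence.

Write $\langle n,u,v,y\rangle\in I$ if $I$ contains some atom
$r(n,u,v,\_,\_,y,\_,\_)$. We call $I$ \emph{good} if, for all integer values of the
parameters:
\begin{enumerate}
\item[(a)] $\langle0,u,v,y\rangle\in I$ implies $y=u$, and
$\langle1,u,v,y\rangle\in I$ implies $y=u+v$;
\item[(b)] if $n\ge0$ and $\langle n+i,u,v,y_i\rangle\in I$ for $i=0,1,2$, then
$y_2=y_0+y_1$.
\end{enumerate}
The body $B$ of each definition consists of atoms
$r(N_i,U_i,V_i,\_,\_,F_i,\_,\_)$, because $r$ is the only predicate in the bodies of
E1--E3. These atoms form a good set exactly when the following constraint
$\gamma_B$ holds:
\begin{align*}
&\bigwedge_i\big((N_i=0\rightarrow F_i=U_i)\wedge(N_i=1\rightarrow F_i=U_i+V_i)\big)\ \wedge\\
&\bigwedge_{i,j,l}\big((0\le N_i=N_j-1=N_l-2\ \wedge\ U_i=U_j=U_l\ \wedge\ V_i=V_j=V_l)
\rightarrow F_l=F_i+F_j\big).
\end{align*}

\begin{theorem}[Strictness]\label{thm:strict}
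For every run of LIN on $\Fib$, the following is an \LAE-solution of the output:
\begin{align*}
\rf(N,F)&:\quad N>1\vee F=1,\\
r(N,U,V,\_,\_,F,\_,\_)&:\quad (N=0\rightarrow F=U)\wedge(N=1\rightarrow F=U+V),\\
\newp(X)&:\quad \exists Y.\,\gamma_B,
\end{align*}
where $\newp(X)\leftarrow B$ ranges over $\Defs$ and $Y$ lists its local variables.
It is an \LA-solution for every run without local variables, and also for the run
displayed in~\cite{DFPP15}.
\end{theorem}

Theorems~\ref{thm:limit}--\ref{thm:strict} are Parts (A)--(D). Together they show
that solving after linearization is correct and is strictly more powerful than
solving directly.

\section{Conclusions and Related Work}\label{sec:concl}

We have derived the main result of~\cite{DFPP15} from one commutation lemma and
one use of the pigeonhole principle. The proof needs no theorem on program
transformation, no quantifier elimination, and no solver. The transformation, the
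Fibonacci example, and the idea of interpreting a new predicate by the conjunction
that defines it are all from~\cite{DFPP15}.

The closest later work is~\cite{DFPP18}, which proves the preservation of definable
models for general sequences of unfold/fold rules (see also the
survey~\cite{Survey22}). There, as in~\cite{DFPP17}, equisatisfiability is again
deduced from~\cite{EtG96}. Those results cover many more transformations than ours.
Their generality is not needed for LIN, because LIN unfolds \emph{every} body atom
\emph{exactly once}, so that the old and the new clauses advance at the same pace.
Mordvinov and Fedyukovich studied synchronous products of clauses~\cite{MoF17} and
invariants attached to groups of predicates~\cite{MoF19}. Our condition~(b) is a
relational invariant in the same spirit.

The tools we use are known in other settings. The composition of logic programs
through their consequence operators goes back to O'Keefe~\cite{OKe85}, and
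Anti\'c~\cite{Ant20} studies its syntactic counterpart, the resolution of all body
atoms at once. Transferring a least fixpoint along a commuting map is standard in
abstract interpretation~\cite{CoC79}. The parity argument of Section~\ref{sec:limit}
is that of the midpoint lemma of Lubin, Zadik, and Vielma~\cite{LZV17}, who used it
to show that certain sets have no mixed-integer convex representation. Our
contribution is the observation that these tools suffice for linearization,
together with the explicit solution of Theorem~\ref{thm:strict} and the
counterexample of Example~\ref{ex:even}.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:comm} (Commutation)]
For each $C\in\Defs\cup G$ we show that
\[
T_{F(C)}(D(I))\;=\;T_{U(C)}(I)\;=\;T_{\{C\}}(T_P(I)).
\]
The lemma follows by taking the union over $C\in\Defs$, and over $C\in G$.

For the first equality, let $H'\leftarrow e,B$ be folded into
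$H'\leftarrow e,\newp(X)$. The predicate $\newp$ has exactly one definition. So
$\newp(X)\sigma\in D(I)$ iff $\sigma$ can be changed on the local variables so that
all atoms of $B\sigma$ lie in~$I$. The local variables occur neither in $H'$ nor
in~$e$, so the two clauses produce the same heads. A clause without body atoms is
unchanged, and its consequences do not depend on the interpretation.

For the second equality, we may compute $T_{U(C)}$ from the clauses~\eqref{eq:unf}.
By definition, $A_i\sigma\in T_P(I)$ iff some clause $K_i\leftarrow c_i,B_i$ of $P$ has
an assignment that makes $K_i$ equal to $A_i\sigma$, satisfies $c_i$, and makes $B_i$
true in~$I$. The $k$ clauses are renamed apart, so these assignments and $\sigma$
amount to a single assignment. Hence $\sigma$ makes the body of $C$ true in $T_P(I)$
iff it extends to an assignment that makes the body of some clause~\eqref{eq:unf}
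true in~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr} (Termination and Correctness)]\mbox{}

\noindent(\emph{Termination}) Let $m$ bound the number of atoms in a goal of~$G$.
Since $P$ is linear, unfolding does not increase the number of body atoms. So the body
of every definition has at most $m$ atoms, with old predicates and with variables as
arguments. Up to renaming there are finitely many such definitions, and each is
processed once.

\smallskip\noindent(\emph{Linearity}) Folding leaves at most one atom in each body.

\smallskip\noindent(\emph{Equisatisfiability}) Definitions have nonempty bodies, so
$D(\emptyset)=\emptyset$. By Lemma~\ref{lem:comm} and induction,
$T_Q^n(\emptyset)=D(T_P^n(\emptyset))$, and therefore
\[
T_{G'}(T_Q^n(\emptyset))=T_G(T_P^{n+1}(\emptyset))\qquad\text{for all }n\ge0 .
\]
Also $T_G(\emptyset)=\emptyset$. Thus, by~\eqref{eq:sat}, $Q\cup G'$ is satisfiable
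iff $P\cup G$ is. Condition~\eqref{eq:sat} can be checked one goal at a time, so the
input is satisfiable iff both $\LCls$ and $P\cup G$ are. The output is satisfiable iff
both $\LCls$ and $Q\cup G'$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono} (Monotonicity)]
Let $I$ be a solution of $\LCls\cup G$. By Lemma~\ref{lem:comm} and the monotonicity
of the operators,
\[
T_Q(D(I))=D(T_P(I))\subseteq D(I),\qquad
T_{G'}(D(I))=T_G(T_P(I))\subseteq T_G(I)=\emptyset .
\]
So $I\cup D(I)$ is a model of $\Out$. Consider a definition
$\newp(X)\leftarrow A_1,\dots,A_k$ with local variables~$Y$, and let $\varphi_i$ be the
formula for $A_i$ in~$I$. In $D(I)$ the predicate $\newp$ is defined by
$\exists Y.(\varphi_1\wedge\dots\wedge\varphi_k)$. Moving the quantifiers of the
$\varphi_i$ to the front gives~(i). In case~(ii) this formula has no quantifiers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict} (Strictness)]\mbox{}

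\noindent(\emph{$T_P$ preserves goodness}) Let $\langle n,u,v,y\rangle\in T_P(I)$.
If $n=0$, then $y=u$ by E2. If $n\ge1$, then $\langle n-1,u+v,u,y\rangle\in I$ by E3.
Hence, if $I$ satisfies~(a),
\[
y=u,\quad y=u+v,\quad y=2u+v\qquad\text{for } n=0,1,2,\text{ respectively}.
\]
So $T_P(I)$ satisfies~(a), and it satisfies (b) for $n=0$. For $n\ge1$, condition~(b)
for $T_P(I)$ at $(n,u,v)$ follows from (b) for $I$ at $(n-1,u+v,u)$.

\smallskip\noindent(\emph{The old clauses}) The formula for $r$ defines the largest
relation satisfying~(a). We have just seen that $T_P$ preserves~(a), so E2 and E3
hold. For $N\in\{0,1\}$ and $(U,V)=(1,0)$ this formula gives $F=1$, so E1 holds. The
formula for $\rf$ satisfies G1--G4.

\smallskip\noindent(\emph{The new clauses}) Let $I$ be good. By E1,
$\rf(n,y)\in T_P(I)$ implies $\langle n,1,0,y\rangle\in I$, so (b) gives
$T_G(T_P(I))=\emptyset$. Now let $J=\bigcup_I D(I)$, where $I$ ranges over the good
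interpretations. This family contains~$\emptyset$. Since $Q$ and $G'$ are linear,
Lemma~\ref{lem:comm} gives
\[
T_Q(J)=\bigcup_I D(T_P(I))\subseteq J,\qquad
T_{G'}(J)=\bigcup_I T_G(T_P(I))=\emptyset .
\]
Thus $J$ is a model of $Q\cup G'$. Subsets of good sets are good. So the atoms of
$B\sigma$ lie in some good interpretation iff they themselves form a good set, that
is, iff $\gamma_B\sigma$ holds. Hence in $J$ each predicate $\newp$ is defined by
$\exists Y.\,\gamma_B$.

Finally, the quantifier can be omitted when no local variable occurs in~$\gamma_B$.
This is so in a run without local variables. It is also so in the run
of~\cite{DFPP15}, whose three definitions (C2, C4, and C5 there, which serve for G6 as
well as G5) have local variables only in the fifth, seventh, and eighth arguments
of~$r$.
\end{proof}

\end{document}
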